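\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\wt}{\widetilde}
\newcommand{\df}[1]{\emph{#1}}

\begin{document}

\begin{center}
{\LARGE Shapes of octic surfaces in the 3-sphere\\[1mm]
and of quintic surfaces in projective 3-space}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
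We prove that every smooth real algebraic surface of degree at most eight in the 3-sphere is unknotted, apart from a pair of parallel tori, and that every smooth real quintic surface in projective 3-space is unknotted. It follows that, with one exception, homeomorphic quintics are isotopic. We also show that the sextic surfaces in the 3-sphere form exactly 55 isotopy classes. The main step is topological: a surface with a knotted component, of any genus, crosses some circle ten times. The number ten is optimal.

\medskip\noindent
{\bf MSC2020:} 14P25, 57K30, 51B10, 14J28
\end{abstract}

\section{Introduction}

How large must the degree of a real algebraic surface be before the surface can be knotted?

In the unit sphere $S^3\subset\R^4$, a surface of \df{degree} $2d$ is the zero set of a polynomial of degree $d$. Degree two gives round spheres. Degree four gives the Darboux cyclides, of which the smooth non-empty ones are spheres, pairs of spheres and tori \cite{Tak}. The surfaces that contain two circles through each point have degree at most eight \cite{SK}. Lubbes \cite{Lub} determined their homeomorphism types when one of the circles is great (see also \cite{Lub2}), and conjectured that the octics among them are embedded in only three ways, all built from unknotted tori.

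Such questions belong to \df{Hilbert's 16th problem}, which asks for the shapes and the position in space of the components of a real algebraic surface. For smooth quartics in $\RP^3$, Kharlamov \cite{Kha} found all isotopy classes using the theory of K3 surfaces. Quintics in $\RP^3$ and octics in $S^3$ are of general type, so this method does not apply to them. The known results on quintics mainly concern their homology \cite[\S3.5]{DK}.

In this article, we solve the embedding part of the problem in both cases. The absence of knots has nothing to do with circles on the surface. It is forced by the degree alone.

Unless stated otherwise, a \df{surface} is a closed smooth submanifold of dimension two, which may be disconnected and need not be algebraic. An algebraic surface is \df{smooth} if zero is a regular value of its equation on the real ambient space. The \df{regions} of a surface are the compact 3-manifolds into which it cuts the ambient space.

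\begin{definition}
A surface in $S^3$ is \df{unknotted} if, up to isotopy, it arises from disjoint round spheres by adding trivial handles, that is, by connected sums with standard tori inside small disjoint balls. A surface in $\RP^3$ with a one-sided component is \df{unknotted} if it arises in the same way from a plane and disjoint round spheres in its complement. A \df{Hopf pair} is a pair of parallel unknotted tori in $S^3$.
\end{definition}

Thus the isotopy class of an unknotted surface is determined by the genera of its components and by their nesting. We first state four corollaries of our main result, Theorem~\ref{thm}.

\begin{corollary}\label{cor:octic}
A smooth algebraic surface of degree at most eight in $S^3$ is either unknotted or a Hopf pair.
\end{corollary}

The next statement allows arbitrary singularities. In particular, it applies to all surfaces that contain two circles through each point.

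\begin{corollary}\label{cor:sing}
Let $Z\subset S^3$ be the non-empty zero set of a polynomial of degree at most four. Then each component of $S^3\setminus Z$ is diffeomorphic either to the interior of a connected sum of handlebodies or to $S^1\times S^1\times\R$.
\end{corollary}

In degree six we obtain the complete classification.

\begin{corollary}\label{cor:sextic}
The smooth algebraic surfaces of degree six in $S^3$ form exactly $55$ isotopy classes:
\begin{itemize}[nosep]
\item the empty surface,
\item three nested spheres, and
\item the unknotted surface that consists of one component of genus $g\ge0$ and $k\ge0$ further spheres, all adjacent to a common region, where
\begin{equation}\label{eq:list}
\begin{gathered}
g+k\le 8\quad\text{or}\\
(g,k)\in\{(9,0),(6,3),(5,4),(2,7),(1,8),(10,0),(6,4),(2,8)\}.
\end{gathered}
\end{equation}
\end{itemize}
\end{corollary}

Degree five is the first open case of Hilbert's problem in $\RP^3$. Here the classification up to isotopy reduces to the classification up to homeomorphism.

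\begin{corollary}\label{cor:quintic}
Every smooth quintic surface in $\RP^3$ is unknotted. Two such surfaces are isotopic if and only if they are homeomorphic, except that the type $\RP^2\sqcup S^2\sqcup S^2$ consists of two isotopy classes.
\end{corollary}

The \df{order} of a surface in $S^3$ is the supremum of its numbers of intersection points with transversal round circles. The \df{order} of a surface in $\RP^3$ is defined in the same way with lines. By B\'ezout's theorem, the order of an algebraic surface is at most its degree. We call a compact 3-manifold \df{hyperbolic} if, after removing its boundary tori, it carries a complete hyperbolic metric of finite volume with totally geodesic (possibly empty) boundary.

\begin{theorem}\label{thm}~
\begin{enumerate}[label=\textnormal{\textbf{(\alph*)}},nosep]
\item A surface of order at most $8$ in $S^3$ is either unknotted or a Hopf pair.
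\item A non-empty surface of order at most $10$ in $S^3$ has no hyperbolic region.
\item A surface of odd order at most $5$ in $\RP^3$ is unknotted.
\item A surface of odd order at most $7$ in $\RP^3$ has no hyperbolic region.
\end{enumerate}
\end{theorem}

\begin{example}\label{exm}
Let $S^3\subset\C^2$ have coordinates $(z,w)$. The octic $(3|z|^2-1)(3|z|^2-2)=0$ is a Hopf pair. The polynomial $\operatorname{Re}(z^3\bar w^2)$ attains its maximum exactly on the trefoil
\[
|z|^2=\tfrac35,\qquad 3\arg z=2\arg w,
\]
and this maximum is non-degenerate in the normal directions. A level set just below the maximum is therefore a knotted torus of degree ten. Hence ten is the least degree, and also the least order, of a surface in $S^3$ with a knotted component.
\end{example}

\begin{remark}
The closest earlier result is due to Kuperberg \cite{Kup}. Building on the quadrisecant theorems of Pannwitz \cite{Pan} and of Morton and Mond \cite{MM}, he proved that an algebraic surface in $\R^3$ that contains the boundary of a knotted solid torus, or of linked solid tori, has degree at least eight. His theorem does not cover higher genus or surfaces in $\RP^3$, and eight intersection points do not restrict octics. We take from it the strategy of combining B\'ezout's theorem with homotopically essential secants; see \cite{Den} for a survey of such secants. Circles through five or six points of a knot or link were counted by Flowers \cite{Flo} and J.~Viro \cite{Vir}. The idea that the fundamental group forces trajectories with several tangencies appears in the work of Alpert and Katz \cite{AK}, who follow Gromov. Our main tool is a Borsuk--Ulam theorem for the words that such trajectories spell.

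We do not determine the homeomorphism types of quintics or octics, and we do not know whether (b) and (d) are optimal. Corollary~\ref{cor:sing} describes the complements of the singular octics in \cite{Lub}, but it does not classify these surfaces up to diffeomorphism.
\end{remark}

\noindent{\bf Overview.}
In Section~\ref{sec:dom}, we label the boundary components of a covering space of a knotted region. Section~\ref{sec:words} contains the Borsuk--Ulam theorem. We apply it to circles in Section~\ref{sec:circles} and to lines in Section~\ref{sec:lines}. Section~\ref{sec:K3} uses K3 surfaces and is needed only for Corollary~\ref{cor:sextic}. The theorem and its corollaries are deduced in Section~\ref{sec:shapes}.

\section{Domains in the 3-sphere}\label{sec:dom}

In this section, we extract from a knotted region the algebraic data that we need. For standard facts on 3-manifolds we refer to \cite{Hem}.

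Outside Section~\ref{sec:K3}, homology and cohomology have coefficients in $\Z/2$. We write $H^*_G$ for the Borel equivariant cohomology of a discrete group $G$, and $\cd G$ for the cohomological dimension of $G$. If $\wt X\to X$ is a principal $G$-covering, then $H^*_G(\wt X)=H^*(X)$.

A \df{domain} is a compact connected smooth 3-dimensional submanifold $R\subset S^3$ with non-empty boundary. The components of $\partial R$ correspond bijectively to those of $S^3\setminus R$. We call $R$ \df{linked} if there are loops in two different components of $S^3\setminus R$ whose linking number is odd.

\begin{definition}
Let $c\in\{0,1\}$. A \df{$c$-labelling} of a domain $R$ consists of a torsion-free group $\Pi$, a principal $\Pi$-covering $\wt R\to R$, a $\Pi$-set $\Lambda$ of \df{labels}, and a locally constant equivariant map $\lambda\colon\partial\wt R\to\Lambda$, such that the following hold.
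\begin{enumerate}[label=L\arabic*.,ref=L\arabic*,nosep]
\item\label{L1} The stabilizer of each label has $\cd\le2$.
\item\label{L2} The common stabilizer of any two different labels has $\cd\le c$.
\item\label{L3} Some class $\omega\in H^2_\Pi(\Lambda)$ satisfies $\langle\lambda^*\omega,[\partial R]\rangle=1$.
\end{enumerate}
\end{definition}

\begin{example}\label{exm:label}
Let $M$ be an irreducible domain with incompressible boundary that is not a ball. By the loop and sphere theorems, its universal covering $\wt M$ is contractible and the components of $\partial\wt M$ are planes. Hence $\Pi:=\pi_1(M)$ is torsion-free. Let $\Lambda$ be the set of these planes. Their stabilizers are closed surface groups and $H^*_\Pi(\Lambda)=H^*(\partial M)$, so \ref{L1} and \ref{L3} hold.

If $M$ is hyperbolic, then this is a $0$-labelling. Indeed, a non-trivial element that fixes a label is either parabolic, in which case its fixed point determines the label, or loxodromic, in which case its axis lies in the corresponding geodesic plane.
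\end{example}

\begin{lemma}\label{lem:alt}
If a domain $R$ is not a connected sum of handlebodies and has no $1$-labelling, then $R$ is linked. If in addition $R$ is irreducible with incompressible boundary, then $R$ is the product of a surface and an interval.
\end{lemma}

\begin{proof}
Splitting along spheres, we write $R$ as a connected sum of irreducible domains that contain $R$ and whose boundaries partition $\partial R$. One summand $R'$ is not a handlebody. If $R'$ is linked, then so is $R$. A labelling of $R'$ induces one of $R$: each component of $\partial R\setminus\partial R'$ lies in a ball in $R'$, so the covering is trivial over it, we may label its sheets in any equivariant way, and $\lambda^*\omega$ vanishes on it. We may therefore assume that $R$ is irreducible.

Cut $R$ along disjoint disks until all pieces have incompressible boundary. As $R$ is not a handlebody, some piece $M\subset R$ is not a ball. Let $F$ be a component of $\partial M$. The part of $\overline{R\setminus M}$ that lies beyond $F$ meets $F$ in finitely many disjoint disks. Enclose these in a single disk in $F$, and map that part into this disk by Tietze's extension theorem. Doing so for each $F$ yields a retraction
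\[
r\colon (R,\partial R)\to(M,\partial M)
\]
such that $r|_{\partial R}$ has odd degree over each component of $\partial M$. We pull back the data of Example~\ref{exm:label} along $r$. They satisfy \ref{L1} and \ref{L3}, so \ref{L2} fails for $c=1$. Thus there are planes $P\ne P'$ in $\Lambda$ whose common stabilizer $S$ is not free.

Open surfaces have free fundamental groups, so $P/S$ and $P'/S$ are closed. They are boundary components of $\wt M/S$ and both inclusions are homotopy equivalences. Hence they are homologous. This forces $\wt M/S$ to be compact without further boundary, so $\Lambda=\{P,P'\}$. The action on $\Lambda$ is then a homomorphism $\Pi\to\Z/2$ that vanishes on all loops in $\partial M$. It is trivial, because $H_1(\partial M)\to H_1(M)$ is onto by the Mayer--Vietoris sequence of $S^3$. Therefore $S=\Pi$, and $M\cong F\times[0,1]$ with $F$ of positive genus \cite[Theorem~10.2]{Hem}. This proves the second assertion, in which $M=R$.

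Let $U$ and $U'$ be the components of $S^3\setminus M$. By Alexander duality, the linking pairing between $H_1(U)$ and $H_1(U')$ is non-zero. Since $r$ is a retraction, $H^1(R)\to H^1(M)$ is onto. By duality, so is $H_1(S^3\setminus R)\to H_1(U\cup U')$. Hence $U\setminus R$ and $U'\setminus R$ contain loops with odd linking number.
\end{proof}

\begin{lemma}\label{lem:unknot}
If each region of a surface $Z\subset S^3$ is a connected sum of handlebodies, then $Z$ is unknotted.
\end{lemma}

\begin{proof}
On both sides of each component $F\subset Z$ there is a sphere that cuts off, from the adjacent region, a once-punctured handlebody containing $F$. We choose the punctured handlebodies in each region to be disjoint. The two spheres belonging to $F$ bound a shell $S^2\times[0,1]$ that meets $Z$ only in $F$. Thus $F$ is a Heegaard surface of $S^3$, and the complement of the shell consists of one ball on each side. Heegaard surfaces of $S^3$ are standard \cite{Wal}, so $F$ arises from a sphere in its shell by adding trivial handles. These spheres are disjoint, and by Alexander's theorem an isotopy makes them round.
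\end{proof}

\section{A Borsuk--Ulam theorem for words}\label{sec:words}

An arc in a labelled domain spells a word, namely the sequence of labels that it touches. In this section, we show that a family of words that is parametrized by points and directions cannot consist of short words only.

A \df{word} over a set $\Lambda$ is a sequence $u=(P_0,\dots,P_k)$ of \df{letters} $P_i\in\Lambda$ with $k\ge0$ and $P_{i-1}\neq P_i$. Its \df{length} is $|u|:=k$. We identify $\Lambda$ with the set of words of length zero, and we write $u\le u'$ if $u$ is a subsequence of $u'$. A word that equals its reverse is a \df{palindrome}. Since consecutive letters differ, palindromes have even length. If a group $\Gamma$ acts on $\Lambda$, then $\Gamma_u$ denotes the subgroup that fixes each letter of $u$.

\begin{proposition}\label{prp:BU}
Let $\Gamma$ be a torsion-free group, $\Lambda$ a $\Gamma$-set, $\wt B\to B$ a principal $\Gamma$-covering of a compact smooth $(m+1)$-manifold, and $\lambda\colon\partial\wt B\to\Lambda$ a locally constant equivariant map. Suppose that a word $w(\xi)$ is assigned to each $\xi=(b,v)\in\wt B\times S^2$, such that the following hold.
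\begin{enumerate}[label=\textnormal{W\arabic*.},ref=W\arabic*,nosep]
\item\label{W1} $w(gb,v)=g\,w(b,v)$ for $g\in\Gamma$, and $w(b,-v)$ is the reverse of $w(b,v)$.
\item\label{W2} Each $\xi$ has a neighborhood on which $w\le w(\xi)$.
\item\label{W3} If $b\in\partial\wt B$, then $\lambda(b)$ is a letter of $w(b,v)$.
\item\label{W4} If $u\le w(\xi)$ and $|u|\ge1$, then $|u|+\cd\Gamma_u\le m+2$. If $u$ is also a palindrome, then $\frac12|u|+\cd\Gamma_u\le m$.
\end{enumerate}
Then $\langle\lambda^*a,[\partial B]\rangle=0$ for all $a\in H^m_\Gamma(\Lambda)$.
\end{proposition}

\begin{proof}
Let $K$ be the simplicial complex whose vertices are the elements of $\Lambda$ and the words $u$ with $u\le w(\xi)$ for some $\xi$, and whose simplices are the chains $u_0<\dots<u_p$. Let $G:=\Gamma\times\langle\iota\rangle$, where the involution $\iota$ reverses words and acts antipodally on $S^2$. The action of $G$ on $K$ preserves lengths, so the stabilizer $G_\sigma$ of a simplex $\sigma$ fixes it pointwise. The fixed subcomplex $K^\iota$ consists of the chains of palindromes and contains $\Lambda$. Let $t$ generate $H^1(\langle\iota\rangle)$.

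\medskip\noindent
{\bf Claim 1.} {\it The class $a\times t^2\in H^{m+2}_G(\Lambda)$ extends to a class in $H^{m+2}_G(K)$.}

Let $\sigma$ be a simplex outside $\Lambda$ with largest vertex $u$. Then $\dim\sigma\le|u|$ and $G_\sigma\cap\Gamma=\Gamma_u$. If $\sigma\subset K^\iota$, then all its vertices have even length, so \ref{W4} gives
\[
\dim\sigma+\cd\Gamma_u\le\tfrac12|u|+\cd\Gamma_u\le m.
\]
If $\sigma\not\subset K^\iota$, then $G_\sigma$ is torsion-free, because $\iota$ is the only non-trivial element of finite order in $G$. As $\Gamma_u$ has index at most two in $G_\sigma$, Serre's theorem \cite[VIII.3.1]{Bro} gives $\cd G_\sigma=\cd\Gamma_u$. Hence $\dim\sigma+\cd G_\sigma\le m+2$. The spectral sequence of the skeleton filtration, whose first page consists of the cohomology groups of the stabilizers \cite[VII.7]{Bro}, now shows that
\[
H^{m+1}_\Gamma(K^\iota,\Lambda)=0\qquad\text{and}\qquad H^{m+3}_G(K,K^\iota)=0.
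\]
By the first equality, $a$ extends to some $a'\in H^m_\Gamma(K^\iota)$. Since $\iota$ acts trivially on $K^\iota$, we may form $a'\times t^2\in H^{m+2}_G(K^\iota)$. By the second equality, this class extends over $K$.

\medskip\noindent
{\bf Claim 2.} {\it There is a $G$-map $f\colon\wt B\times S^2\to K$ whose restriction to the boundary is $G$-homotopic to $(b,v)\mapsto\lambda(b)$.}

Choose a $G$-invariant metric. Let $r(\xi)\in(0,1]$ be maximal such that $w\le w(\xi)$ on the open ball of radius $r(\xi)$ around $\xi$, and let $O_\xi$ be the concentric open ball of half this radius. If $O_\xi$ meets $O_{\xi'}$ and $r(\xi)\ge r(\xi')$, then $w(\xi')\le w(\xi)$. Let $V_k$ be the union of all $O_\xi$ with $|w(\xi)|=k$. Comparable words of equal length are equal, so there is a well-defined locally constant equivariant map $u_k$ on $V_k$ that takes the value $w(\xi)$ on each such $O_\xi$. For each point $\zeta$, the words $u_k(\zeta)$ that are defined form a chain, and each of them is $\ge w(\zeta)$. The quotient by $G$ is the compact manifold $B\times\RP^2$, so there is an invariant partition of unity $(\psi_k)$ subordinate to $(V_k)$. We set
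\[
f(\zeta):=\sum_k\psi_k(\zeta)\,u_k(\zeta).
\]
If $b\in\partial\wt B$, then $f(b,v)$ and $\lambda(b)$ lie in a common simplex by \ref{W3}. The linear homotopy between them proves Claim~2.

\medskip
Pulling back the class of Claim~1 along $f$, we obtain a class in $H^{m+2}(B\times\RP^2)$ whose restriction to $\partial B\times\RP^2$ is $\lambda^*a\times t^2$. Its value on $[\partial B\times\RP^2]$ is $\langle\lambda^*a,[\partial B]\rangle$, because $t^2$ generates $H^2(\RP^2)$. This value is zero, since $\partial B\times\RP^2$ bounds.
\end{proof}

\section{Intersections with circles}\label{sec:circles}

In this section, we bound from below the order of a surface with a labelled or linked region. Almost all rotations of a circle are transversal to a given surface. Hence a circle that passes $n$ times from one open side of the surface to the other shows that the order is at least $n$, whether or not this circle is transversal.

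We apply Proposition~\ref{prp:BU} to the circles through a point $q$. To obtain the sharp bound, we let $q$ vary over a surface.

\begin{proposition}\label{prp:circ}
If a domain $R$ has a $c$-labelling, then $\partial R$ has order at least $12-2c$.
\end{proposition}

\begin{proof}
A finite order is even, so suppose by contradiction that it is at most $10-2c$. Let $N$ be the union of $R$ and a thin outer collar. The labelling of $R$ induces a labelling of $N$. By \ref{L3}, the class $\lambda^*\omega$ is non-zero on some component $F\subset\partial R$. Let $P$ be a label that occurs over $F$, and let $\Sigma\subset\Pi$ be its stabilizer. The points over $F$ with label $P$ form a principal $\Sigma$-covering $\wt F\to F$. The restriction $\eta\in H^2(\Sigma)$ of $\omega$ pulls back to the generator of $H^2(F)$. We push $F$ and $\wt F$ slightly inwards, and obtain $Q\subset\Int R$ and $\wt Q\subset\wt N$.

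\medskip\noindent
{\it The parameter space.} For a small $\delta>0$, let
\[
B:=\{(q,x)\in Q\times N:\operatorname{dist}(q,x)\ge\delta\}.
\]
This is a compact 5-manifold, so $m=4$. Its preimage $\wt B\subset\wt Q\times\wt N$ is a principal covering with group $\Gamma:=\Sigma\times\Pi$. We use the alphabet $\Lambda':=\Lambda\sqcup\Pi$, on which $(s,g)\in\Gamma$ acts by $P'\mapsto gP'$ for $P'\in\Lambda$ and by $h\mapsto ghs^{-1}$ for $h\in\Pi$. The elements of $\Pi\subset\Lambda'$ are called \df{end letters}.

The boundary of $B$ has two parts. Over $Q\times\partial N$, let $\lambda'(\tilde q,\tilde x):=\lambda(\tilde x)$. Over the part where $\operatorname{dist}(q,x)=\delta$, let $\lambda'(\tilde q,\tilde x)$ be the end letter $h$ for which $\tilde x$ lies in the lifted closed $\delta$-ball around $h\tilde q$. Let $a\in H^4_\Gamma(\Lambda')$ be $\eta\times\omega$ on $\Lambda$ and zero on the end letters. Then
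\begin{equation}\label{eq:one}
\langle\lambda'^*a,[\partial B]\rangle=\langle\eta,[Q]\rangle\,\langle\lambda^*\omega,[\partial N]\rangle=1.
\end{equation}

\medskip\noindent
{\it The words.} A parallelization of $S^3$ identifies all unit tangent spheres with $S^2$. For $\xi=(\tilde q,\tilde x,v)\in\wt B\times S^2$, consider the oriented circle through $q$ and $x$ that has direction $v$ at $x$. We parametrize it by $\gamma\colon[-1,1]\to S^3$ with $\gamma(0)=x$, with $\gamma(\pm1)=q$, and with constant speed on each half. This path depends continuously on $\xi$. Let $I$ be the component of $0$ in $\gamma^{-1}(N)$, and let $\tilde\gamma$ be the lift of $\gamma|_I$ with $\tilde\gamma(0)=\tilde x$. We \df{mark} the following times $t\in I$.
\begin{itemize}[nosep]
\item If $\gamma(t)\in\partial N$, then $t$ is marked with the letter $\lambda(\tilde\gamma(t))$.
\item If $t=\pm1$, then $t$ is marked with the end letter $h$ such that $\tilde\gamma(t)=h\tilde q$.
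\end{itemize}
The marked times form a compact set that contains the endpoints of $I$, and their letters are locally constant. We read the letters in order and merge consecutive repetitions. The result is a word $w(\xi)$.

Condition~\ref{W1} holds by construction. Condition~\ref{W3} is clear if $x\in\partial N$. If $\operatorname{dist}(q,x)=\delta$, then it holds because one half of $\gamma$ stays in the round $\delta$-ball around $q$.

To verify \ref{W2}, we extend the covering slightly beyond $N$, and we extend $\lambda$ over a two-sided collar of $\partial\wt N$. Fix $\xi$ and a small $\tau>0$. At each endpoint of $I$ other than $\pm1$, we enlarge $I$ by less than $\tau$ so that $\gamma$ maps the new endpoint outside $N$. If $\xi'$ is close to $\xi$, then its interval lies in the enlarged interval and its lifted path is uniformly close to that of $\xi$. By compactness, each marked time of $\xi'$ is then within $2\tau$ of a marked time of $\xi$ with the same letter. We may assume that marked times of $\xi$ with different letters are more than $4\tau$ apart. The order of different letters is then preserved, so $w(\xi')\le w(\xi)$.

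\medskip\noindent
{\it The lengths.} Suppose that $t_0<\dots<t_j$ are marked with letters in $\Lambda$, consecutive ones being different. The points $\gamma(t_i)$ lie outside $R$. Between $t_{i-1}$ and $t_i$ the path must leave the collar $N\setminus\Int R$, since otherwise the two letters would be equal. Between $t_j$ and $t_0$ the circle passes through $q\in\Int R$. Thus the circle changes sides at least $2j+2$ times, and therefore
\begin{equation}\label{eq:j}
j\le4-c.
\end{equation}
Let $u\le w(\xi)$ with $|u|\ge1$. End letters can occur only in the first and last position. The stabilizer in $\Gamma$ of an end letter projects injectively to $\Sigma$ and also to $\Pi$. Using \ref{L1}, \ref{L2} and \eqref{eq:j}, we obtain the following bounds.
\begin{center}
\begin{tabular}{lcc}
letters of $u$ & $|u|\le$ & $\cd\Gamma_u\le$\\\hline
no end letter & $4-c$ & $2+c$\\
an end letter and two different letters of $\Lambda$ & $6-c$ & $c$\\
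an end letter and at most one letter of $\Lambda$ & $2$ & $2$
\end{tabular}
\end{center}
In each row $|u|+\cd\Gamma_u\le6$. For both values of $c$, each row also gives $\frac12|u|+\cd\Gamma_u\le4$ when $|u|$ is even. Hence \ref{W4} holds, and Proposition~\ref{prp:BU} contradicts \eqref{eq:one}.
\end{proof}

Linked regions require a different argument. Its first step is Pannwitz's count of alternating quadrisecants \cite{Pan,MM}.

\begin{proposition}\label{prp:linked}
If a surface $Z\subset S^3$ of order at most $8$ has a linked region $R$, then $Z=\partial R$ consists of two tori.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be the closures of two components of $S^3\setminus R$ whose interiors contain embedded loops $\alpha$ and $\alpha'$ with odd linking number. Let $T:=\alpha\times\alpha'\times\alpha\times\alpha'$. We regard $S^3$ as the group of unit quaternions and set $\mu_x(y):=\mu(x^{-1}y)$, where $\mu$ is the stereographic projection from $1$. For $x\notin\alpha\cup\alpha'$, $y\in T$ and $1\le i\le3$, let $e_i(x,y)\in S^2$ be the direction from $\mu_x(y_i)$ to $\mu_x(y_{i+1})$. Then $e_1=e_2=e_3$ if and only if $x,y_1,y_2,y_3,y_4$ lie on a circle in this cyclic order.

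Let $s_i$ be the pullback along $e_i$ of the generator of $H^2(S^2)$. The class dual to the small diagonal in $(S^2)^3$ pulls back to
\[
D:=s_1s_2+s_1s_3+s_2s_3.
\]
On $\{x\}\times T$ we have $s_i=\theta_i\theta_{i+1}$, where $\theta_1,\dots,\theta_4$ is the standard basis of $H^1(T)$, because the linking number is odd. Hence $D$ restricts to $\theta_1\theta_2\theta_3\theta_4\ne0$. It follows that each $x\notin\alpha\cup\alpha'$ lies on a circle that crosses both $\partial A$ and $\partial A'$ at least four times. If $x$ could be chosen on a third component of $Z$, then some nearby transversal circle would meet $Z$ more than eight times. Thus $Z=\partial A\cup\partial A'=\partial R$.

The genus of $\partial A$ equals $\dim H^1(A)$, which is positive because $\alpha$ links $\alpha'$. Suppose by contradiction that it is at least two. Then there are $\theta\in H^1(A)$ and an embedded loop $\beta\subset\Int A\setminus\alpha$ with $\theta(\alpha)=0$ and $\theta(\beta)=1$. Let $S\subset\beta\times T$ be the compact set of all $(x,y)$ with $e_1=e_2=e_3$. For $(x,y)\in S$, the arc from $x$ to $y_1$ that avoids $y_2$ lies in $A$, since otherwise the circle would cross $Z$ ten times. These arcs form a homotopy between the maps $x,y_1\colon S\to A$. As $y_1^*\theta=0$, the class $x^*\theta$ vanishes in the \v Cech cohomology of $S$, and hence on a neighborhood of $S$. The class $D$ vanishes on the complement of $S$. Therefore $x^*\theta\smile D=0$. But this product has the value $\theta(\beta)\,\langle D,[T]\rangle=1$ on $\beta\times T$, a contradiction. So $\partial A$ is a torus, and by symmetry so is $\partial A'$.
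\end{proof}

\section{Intersections with lines}\label{sec:lines}

In this section, $Z\subset\RP^3$ is a surface of odd order and $\widehat Z\subset S^3$ is its preimage. Lines lift to great circles. A half of a great circle crosses $\widehat Z$ at most as often as the order of $Z$.

Exactly one component $J\subset Z$ is non-zero in $H_2(\RP^3)$, since two such components would intersect. Its complement is connected and contains no loop that is essential in $\RP^3$. Hence the preimage of $J$ cuts $S^3$ into two antipodal domains $H$ and $-H$, and $\Int H$ maps diffeomorphically onto $\RP^3\setminus J$. We may thus identify the regions of $Z$ with the regions of $\widehat Z$ that lie in $H$.

\begin{proposition}\label{prp:line}
Let $R\subset H$ be a region of $\widehat Z$.
\begin{enumerate}[label=\textnormal{\textbf{(\alph*)}},nosep]
\item If $R$ has a $c$-labelling, then $Z$ has order at least $9-2c$.
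\item If $R$ is linked, then $Z$ has order at least $7$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose by contradiction that the order is at most $7-2c$. For a small $\varepsilon>0$, let $N$ and $T$ be the closed $\varepsilon$-neighborhoods of $R$ and $\partial R$. Then $T$ is a collar of $\partial N$. We transfer the labelling to $N$ and extend $\lambda$ over a collar that is slightly larger than $T$. If $x\in N\setminus T$, then the closed $\varepsilon$-ball around $x$ lies in $\Int H$. Hence
\begin{equation}\label{eq:anti}
x\in N\setminus T\quad\text{implies}\quad -x\notin N.
\end{equation}

We apply Proposition~\ref{prp:BU} with $B=N$, $m=2$ and $\Gamma=\Pi$. For $\xi=(\tilde x,v)$, let $\gamma\colon\R\to S^3$ be the geodesic with $\gamma(0)=x$ and $\gamma'(0)=v$. If $\gamma$ leaves $N$, then the component $I$ of $0$ in $\gamma^{-1}(N)$ is compact, and we define $w(\xi)$ as in Proposition~\ref{prp:circ}, without end letters. The proof of \ref{W2} at $\xi$ is unchanged. If $\gamma$ stays in $N$, then it stays in $T$ by \eqref{eq:anti}, and we let $w(\xi)$ be the single letter $\lambda(\tilde x)$. In this case nearby great circles meet $N$ only within the larger collar, so $w$ is constant near $\xi$. Thus \ref{W1}, \ref{W2} and \ref{W3} hold.

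Suppose that $t_0<\dots<t_j$ are marked times, where $j\ge1$ and consecutive letters are different. There are $s_i\in(t_{i-1},t_i)$ with $\gamma(s_i)\in N\setminus T\subset\Int R$. By \eqref{eq:anti} we have $s_j-\pi\notin I$, so $s_j-t_0<\pi$. On $[t_0,s_j]$ the geodesic crosses $\partial R$ at least $2j-1$ times. Hence $j\le4-c$. Every word $u$ in \ref{W4} therefore satisfies $|u|\le4-c$ and $\cd\Gamma_u\le c$, and also $|u|\le4-2c$ if it is a palindrome. So \ref{W4} holds, and Proposition~\ref{prp:BU} contradicts \ref{L3}.

(b) Let $A,A',\alpha,\alpha'$ be as in the proof of Proposition~\ref{prp:linked}. At most one of $A$ and $A'$ meets $-H$, so we may assume that $A\subset\Int H$. Fix $p\in\alpha$. Since $-p\notin\alpha$, the shortest arcs from $p$ to the points of $\alpha$ form a singular disk with boundary $\alpha$. This disk meets $\alpha'$. Hence some half of a great circle from $p$ to $-p$ visits $\Int A$, $\Int A'$, $\Int A$ and $-\Int H$ in this order. Each of these three passages crosses $\widehat Z$ at least twice. The order is thus at least six, and it is odd.
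\end{proof}

\section{Homeomorphism types of sextics}\label{sec:K3}

A smooth sextic in $S^3$ is, after a small perturbation, the real locus of a K3 surface on a quadric of signature $(4,1)$ in $\mathbb P^4$. In this section, we decide which real loci occur. The method is Nikulin's. A related lattice analysis underlies the study of nodal cubic fourfolds by Finashin and Kharlamov \cite{FK}.

Complex conjugation on a real K3 surface induces an involution $\sigma$ of its second integral cohomology $L\cong3U\oplus2E_8$, where $U$ is the hyperbolic plane and $E_8$ is negative definite. Let $L_\pm$ be the eigenlattices. The lattice $L_+$ is \df{Lorentzian}, that is, it has signature $(1,\rk L_+-1)$. The discriminant forms of $L_+$ and $L_-$ are opposite forms on a group $(\Z/2)^a$. The classes of real curves lie in $L_-$. A \df{root} is a vector of square $-2$. We use the following two results \cite[\S3.10]{Nik}, \cite{SD}.
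\begin{enumerate}[label=K\arabic*.,ref=K\arabic*]
\item\label{K1} If the real locus is empty or a pair of tori, then the discriminant forms take integer values; equivalently, $z\cdot\sigma z$ is even for all $z\in L$. Otherwise, the real locus consists of a surface of genus $g$ and $k$ spheres, where
\[
2g=\rk L_--a\qquad\text{and}\qquad2k=\rk L_+-a.
\]
\item\label{K2} Let $\sigma$ be an involution of $L$ with Lorentzian $L_+$ such that some $z\cdot\sigma z$ is odd. Let $P\subset L$ be a primitive invariant Lorentzian sublattice, and let $h\in P\cap L_-$ with $h^2\in\{4,6\}$. Suppose that $P$ contains no root orthogonal to $h$, and no $z$ with $z^2=0$ and $z\cdot h\in\{1,2\}$. Then $\sigma$ comes from a real K3 surface with Picard lattice $P$. The class $h$ embeds this surface as a real quartic in $\mathbb P^3$ if $h^2=4$, and as the intersection of a real quadric and a real cubic in $\mathbb P^4$ if $h^2=6$.
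\end{enumerate}

\begin{remark}\label{rmk:even}
Suppose that a real K3 surface has real points and contains a smooth real curve $C$ without real points. Then $C\cdot z$ is even for all $z\in L_-$. Indeed, since the surface is simply connected and has a real point, conjugation lifts to an antilinear involution of the topological line bundle with Chern class $z$. The zeros of a generic equivariant section over $C$ come in pairs.
\end{remark}

\begin{proposition}\label{prp:K3}
The homeomorphism types of the non-empty smooth sextics in $S^3$ are the unions of a surface of genus $g$ and $k$ spheres, where $(g,k)$ is as in \eqref{eq:list}.
\end{proposition}

\begin{proof}
{\it Restrictions.} Some smooth real hyperplane section has no real points. By Remark~\ref{rmk:even}, its class $h$ gives an element $h/2$ of square $3/2$ in the discriminant group of $L_-$. Hence the real locus is not a pair of tori, and the discriminant form of $L_+$ splits as $\langle\frac12\rangle\oplus\varphi$. By \ref{K1}, the form $\varphi$ lives on $(\Z/2)^{10-g-k}$, so $g+k\le10$. By Milgram's formula, its signature is
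\[
1-\rk L_+\equiv g-k-2\pmod 8.
\]
This signature is $0$ if $g+k=10$ and $\pm1$ if $g+k=9$. These conditions are equivalent to \eqref{eq:list}.

\medskip\noindent
{\it The involutions.} Let $e_i,f_i$ be the standard basis of the $i$-th copy of $U$. We let $\sigma$ exchange $e_1$ and $f_1$, so that $e_1\cdot\sigma e_1=1$. The expressions for $(g,k)$ in \ref{K1} are additive over orthogonal summands, and this summand contributes $(0,0)$. On each of the other two copies of $U$, we let $\sigma$ either be $-1$ or exchange $e_i$ and $-f_i$. This contributes $(1,0)$ or $(0,0)$. On each copy of $E_8$, we choose an involution with one of the following fixed lattices.
\begin{center}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{cccccccccc}
$0$&$A_1$&$2A_1$&$3A_1$&$4A_1$&$D_4$&$D_4\oplus A_1$&$D_6$&$E_7$&$E_8$\\\hline
$(4,0)$&$(3,0)$&$(2,0)$&$(1,0)$&$(0,0)$&$(1,1)$&$(0,1)$&$(0,2)$&$(0,3)$&$(0,4)$
\end{tabular}
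\end{center}
The second row lists the contributions. Each pair in \eqref{eq:list} is obtained in this way. In all cases $y:=e_2+f_2$ lies in $L_-$.

\medskip\noindent
{\it Existence for $(g,k)\neq(10,0)$.} In this case $L_+$ contains a root $x$ orthogonal to $e_1$ and $f_1$. The vectors
\[
E:=e_1+x+y\qquad\text{and}\qquad E':=-\sigma E=-f_1-x+y
\]
satisfy $E^2=E'^2=0$ and $E\cdot E'=3$, and they span a primitive sublattice $P$. By \ref{K2} with $h=E+E'$, we obtain a smooth surface in $\mathbb P^4$ with the required real locus. The classes $E$ and $E'$ define two different elliptic pencils that are complex conjugate. Let $s_1,s_2$ span the first. The four products $s_i\bar s_j$ are independent linear forms, and they form a Hermitian matrix whose determinant vanishes on the surface. Hence the quadric is $-x_0^2+x_1^2+x_2^2+x_3^2$ in suitable real coordinates. Adding $\varepsilon x_4^2$ with small $\varepsilon>0$ yields signature $(4,1)$ and does not change the homeomorphism type of the real locus.

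\medskip\noindent
{\it Existence for $(g,k)=(10,0)$.} Now $\sigma=-1$ outside the first copy of $U$. The roots
\[
x:=e_3-f_3\qquad\text{and}\qquad x':=e_1-f_1+2y-2x
\]
lie in $L_-$, satisfy $x\cdot x'=4$, and span a primitive sublattice. This sublattice has no non-zero isotropic vector and no root orthogonal to $h:=x+x'$. By \ref{K2}, we obtain a smooth quartic $X$ whose real locus is connected of genus ten. All curves on $X$ have even degree, so $x$ and $x'$ are the classes of coplanar smooth real conics
\[
C=\{\ell=q=0\}\qquad\text{and}\qquad C'=\{\ell=q'=0\}.
\]
Thus $X$ has an equation $qq'+\ell f=0$. Contracting $C$ yields the surface
\begin{equation}\label{eq:node}
\{x_4\ell=q',\ x_4q+f=0\}\subset\mathbb P^4,
\end{equation}
whose only singularity is a node. This node can be smoothed in either direction by adding $\pm\varepsilon x_4^3$ to the cubic. The same holds with $C$ and $C'$ exchanged.

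Since $x\cdot e_3$ is odd, $C$ has real points by Remark~\ref{rmk:even}. Suppose by contradiction that $C'$ has real points as well. Contract $C'$, and smooth the resulting cone into a hyperboloid of two sheets. The vanishing sphere meets each sheet transversally in one point. Conjugation preserves its orientation, so the new involution fixes $x'$ and agrees with $\sigma$ on $x'^\perp$. The new fixed lattice has rank two and contains $e_1+f_1$ and $\frac12(e_1+f_1+x')$, so it is isomorphic to $U$. By \ref{K1}, the new real locus has two components, one of which is a sphere. As the old real locus is connected, this sphere contains exactly one of the two sheets. The spherical component and the vanishing sphere thus give two roots of $U$ with product $\pm1$. This is impossible, since $U$ has only one root up to sign.

Hence $q'$ is definite on the plane $\ell=0$, and the quadric in \eqref{eq:node} is a real 3-sphere. Smoothing the node of \eqref{eq:node} into a hyperboloid of one sheet restores the real locus of genus ten.
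\end{proof}

\section{Shapes}\label{sec:shapes}

We now combine the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm}]
Assertions (b) and (d) follow from Example~\ref{exm:label} together with Propositions~\ref{prp:circ} and \ref{prp:line}(a) for $c=0$.

(a) Suppose that $Z$ has order at most eight and is not unknotted. By Lemma~\ref{lem:unknot}, some region $R$ is not a connected sum of handlebodies. It has no $1$-labelling by Proposition~\ref{prp:circ}, so it is linked by Lemma~\ref{lem:alt}. Hence $Z=\partial R$ consists of two tori by Proposition~\ref{prp:linked}. In particular, connected surfaces of order at most eight are unknotted, and this applies to each of the two tori. Because $R$ is linked, no sphere in $R$ separates the tori, so $R$ is irreducible. Its boundary is incompressible, since otherwise $R$ would be a solid torus. By Lemma~\ref{lem:alt}, the tori are parallel. Thus $Z$ is a Hopf pair.

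(c) We use the notation of Section~\ref{sec:lines}. By Lemma~\ref{lem:alt} and Proposition~\ref{prp:line}, each region of $\widehat Z$ in $H$ is a connected sum of handlebodies. For the region adjacent to $\partial H$, this shows that $H$ is a handlebody and that $Z\setminus J$ lies in a ball that is disjoint from $J$. A one-sided surface in $\RP^3$ whose complement is an open handlebody is, up to isotopy, a plane with trivial handles, by the theorems of Rubinstein \cite{Rub} and of Bartolini and Rubinstein \cite{BR}. This applies to $J$. The surface inside the ball is unknotted by Lemma~\ref{lem:unknot}, and any two balls in $\RP^3\setminus J$ are isotopic. Hence $Z$ is unknotted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:octic}]
This follows from Theorem~\ref{thm}(a) and B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
The defining polynomial $f$ has finitely many critical values on $S^3$. For small $\varepsilon>0$, its gradient flow therefore identifies $\{f>0\}$ with $\{f>\varepsilon\}$. We apply Corollary~\ref{cor:octic} to the smooth surface $f=\varepsilon$, and argue in the same way for $-f$.
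\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sextic}]
A smooth sextic $Z$ is not a pair of tori by Proposition~\ref{prp:K3}, so it is unknotted by Corollary~\ref{cor:octic}. If all components are adjacent to one region, then the isotopy class is determined by the homeomorphism type. Otherwise, there are points $p,p'\notin Z$ that are separated by three components. Each circle through $p$ and $p'$ meets these components in at least six different points. By B\'ezout's theorem, it meets them transversally and has no further point on $Z$. Hence there is no other component, and each of the three maps diffeomorphically onto the 2-sphere of circular arcs from $p$ to $p'$. Both arrangements of three spheres are realized by round spheres. Since \eqref{eq:list} contains $45+8=53$ pairs, Proposition~\ref{prp:K3} gives $55$ classes in total.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quintic}]
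A smooth quintic $Z$ has odd order at most five, so it is unknotted by Theorem~\ref{thm}(c). If no two-sided component lies inside another, then the isotopy class is determined by the homeomorphism type. Otherwise, choose a point $p\notin Z$ inside two nested components. Each line through $p$ meets both of them at least twice and also meets the one-sided component. By B\'ezout's theorem, there is no other component, and the projection from $p$ is a covering $Z\to\RP^2$ whose components have degrees $1$, $2$ and $2$. Hence $Z$ is a projective plane with two nested spheres. Both arrangements of the two spheres are realized by a plane together with two ellipsoids.
\end{proof}

\end{document}
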